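# A short proof of the decomposition theorem for two-row conditional independence ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke, Mohammadi and Motwani studied the determinantal ideal of a conditional independence model with a binary hidden variable. Their main theorem decomposes its variety into configuration spaces. In the two-row case it also states that the ideal is radical and classifies its minimal primes. We give a short, self-contained proof over any field, using no S-polynomials, perturbation arguments or computer calculations. The same argument proves radicality in the two-row case for a hidden variable with any number of states.

## 1. The theorem

Let $K$ be a field. For a list of column vectors, $I_t(\cdots)$ denotes the ideal generated by the $t$-minors of the matrix they form. Sums of such ideals, taken on sets of columns of a matrix of variables, are called *hypergraph ideals*.

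Take columns $x_{uj}$, indexed by the grid $[k]\times[\ell]$, each consisting of $d$ variables. Let $R$ be the polynomial ring in these variables, and put

$$I_\Delta=\sum_{j=1}^{\ell} I_2(x_{1j},\dots,x_{kj})+\sum_{u=1}^{k} I_3(x_{u1},\dots,x_{u\ell}).$$

**Arrangements.** A *line arrangement* consists of a set of grid positions called zero, a partition of the other positions into *points*, and a family of *lines*. Each line is a set of at least three points, and two points lie on at most one line. The arrangement is *compatible* if each grid column meets at most one point, and each grid row that meets at least three points has all these points on one line.

A matrix $M\in K^{d\times k\ell}$ determines an arrangement $L(M)$. It records the zero columns, the classes of proportional nonzero columns, and the maximal collinear sets of at least three such classes. The *configuration space* of $L$ is $Z_L=\{M: L(M)=L\}$.

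**Two rows.** For $k=2$ write $a_j=x_{1j}$ and $b_j=x_{2j}$. Write $a_E=(a_j)_{j\in E}$ and $a=a_{[\ell]}$, and likewise for $b$. Put

$$Q=\sum_j I_2(a_j,b_j),\qquad I_0=Q+I_3(a,b).$$

Call an ordered partition $[\ell]=E\sqcup C\sqcup F$ *admissible* if $E$ and $F$ are nonempty, $|E\cup C|\ge2$ and $|C\cup F|\ge 2$. If $C\neq\emptyset$, put

$$\begin{aligned}P(E,C,F)={}&I_1(b_E,a_F)+I_2(a_C,b_C)+I_3(a_E,a_C,b_C)\\&+I_3(a_C,b_C,b_F)+I_4(a_E,a_C,b_C,b_F).\end{aligned}$$

If $C=\emptyset$, put

$$P(E,\emptyset,F)=I_1(b_E,a_F)+I_3(a_E)+I_3(b_F).$$

The following is Theorem 1 of Clarke, Mohammadi and Motwani [3], with the classification of [3, §3.4] written out. Section 5 compares the notation.

**Theorem.** *Let $k\ge2$, $\ell\ge3$ and $d\ge3$.*

**(a)** *$V(I_\Delta)$ is the disjoint union of the configuration spaces $Z_L$ of the compatible arrangements $L$.*

**(b)** *If $k=2$, then $I_\Delta$ is radical. Its minimal primes, listed without repetition, are the hypergraph ideals $I_0$ and $P(E,C,F)$ with $(E,C,F)$ admissible. Thus*

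$$I_\Delta=I_0\cap\bigcap_{(E,C,F)\text{ admissible}}P(E,C,F).$$

### Previous results

Part (a) is immediate from the definitions, both here and in [3]. The substance is part (b).

For $\ell=3$ the minimal primes were found by Clarke, Mohammadi and Rauh [4]. For general $\ell$, the proof in [3] that the components are prime has three stages:

1. Certain configuration spaces are shown to be irreducible.
2. Perturbation arguments over $\mathbb C$ identify their closures.
3. Buchberger's criterion shows that the component ideals are radical. This has six cases, one of which is checked by an eleven-hour computer calculation.

Later work replaces the 3-minors by $t$-minors. For $k=2$, Alexandr, Dawson, Friedman, Mohammadi, Semnani and Yu [2] use Gröbner bases to decompose $\sqrt{I_\Delta}$ into radical ideals, which are prime when $d=t$. Alexandersson, Alexandr, Liwski, Mohammadi and Semnani [1] find the irreducible components of the complex variety for $k=2$ and all $d\ge t$. They use matroids, two families of auxiliary varieties, and perturbations.

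The decompositions in these papers are of the variety, or of $\sqrt{I_\Delta}$. The equality $I_\Delta=\sqrt{I_\Delta}$ is asserted in [3, Theorem 1], but the argument there establishes radicality only for the individual components. I know of no earlier proof of this equality for general $\ell$ and $d$.

### What is new

The three stages above are replaced by one coefficient computation (Lemma 1) and one fact about chains in a grid (Lemma 2). A further short lemma (Lemma 4) then shows that $I_\Delta$ itself is radical, and does so for minors of any size (Proposition 5). No theorem about determinantal ideals is assumed, not even the primeness of the classical ones.

The method of Lemma 1 comes from Sturmfels and Sullivant [9], who treated generic determinantal ideals using joins and Dilworth's theorem. Here the rank-one summands are allowed different column supports. Lemma 4 is a Segre product argument in the spirit of [10]. The passage from $2\ell$ columns to $\ell$ columns appears for varieties in [1].

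The radicality of the auxiliary ideal $J$ below also follows from work of Knutson [6] and Seccia [8], which rests on Frobenius splitting. Prime ideals of the same kind as our $J_s$ appear in [1, 2, 5]. None of these results is used.

## 2. Two overlapping rank conditions

Let $V=(v_{ij})$ be a $d\times n$ matrix of variables, with columns $v_j$. Partially order its cells by

$$(i,j)<(i',j')\iff i<i'\text{ and }j<j'.$$

A *$t$-chain* is a chain of $t$ cells. The *support* of a monomial is the set of cells whose variables divide it. Antichains may be empty.

Order monomials lexicographically, with $v_{11}\succ v_{12}\succ\dots\succ v_{1n}\succ v_{21}\succ\cdots$. The leading monomial of a minor is the product of its diagonal entries. So a monomial is divisible by the leading monomial of a $t$-minor of $v_T$ exactly when its support contains a $t$-chain in the columns $T$.

**Lemma 1.** *Given $T_1,\dots,T_h\subseteq[n]$, define a $K$-algebra map into a polynomial ring by*

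$$\varphi:K[V]\to K[y,z],\qquad v_{ij}\mapsto\sum_{q\,:\,j\in T_q}y_{qi}z_{qj}.$$

*Let $f\ne0$ have leading monomial $m$. Suppose that the support of $m$ is a disjoint union of antichains $\sigma_1,\dots,\sigma_h$, with $\sigma_q$ in the columns $T_q$. Then $\varphi(f)\neq0$.*

*Proof.* The *content* of a monomial is its multiset of row indices together with its multiset of column indices. We claim that a monomial supported on an antichain is the smallest monomial of its content.

Indeed, the smallest one is supported on an antichain, because replacing $v_{ij}v_{i'j'}$ by $v_{ij'}v_{i'j}$ lowers a monomial when $(i,j)<(i',j')$. Moreover, a monomial supported on an antichain is determined by its content, because its factors can be listed with rows weakly increasing and columns weakly decreasing. This proves the claim.

Write $m=m_1\cdots m_h$ with $m_q$ supported on $\sigma_q$. Let $\varphi_q$ be the substitution $v_{ij}\mapsto y_{qi}z_{qj}$, which records the content of a monomial. We compute the coefficient of $N=\prod_q\varphi_q(m_q)$ in $\varphi(f)$.

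Let $m'$ be a monomial of $f$. A term in the expansion of $\varphi(m')$ assigns an index $q$ to each factor of $m'$. This gives a factorization $m'=m_1'\cdots m_h'$, and the term is $\prod_q\varphi_q(m_q')$. If the term equals $N$, then each $m'_q$ has the content of $m_q$, so $m_q'\succeq m_q$. Since $m'\preceq m$, this forces $m'_q=m_q$ for every $q$, and $m'=m$.

Exactly one assignment gives this factorization, as the $\sigma_q$ are disjoint. So the coefficient of $N$ is the leading coefficient of $f$. ∎

Now fix $r\ge1$. Divide the columns into three consecutive blocks $E,C,F$, from left to right, any of which may be empty. Put

$$J=I_{r+1}(v_{E\cup C})+I_{r+1}(v_{C\cup F}),$$

$$J_s=J+I_{s+1}(v_C)+I_{2r-s+1}(V)\qquad(0\le s\le r).$$

Call a set of cells *good* if it has no $(r+1)$-chain in the columns $E\cup C$ and none in the columns $C\cup F$. Call it *$s$-good* if, in addition, it has no $(s+1)$-chain in $C$ and no $(2r-s+1)$-chain at all.

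**Lemma 2.**

**(i)** *An $s$-good set is a disjoint union of $r-s$ antichains in $E$, $r-s$ antichains in $F$, and $s$ further antichains.*

**(ii)** *Every good set is $s$-good for some $s$ with $0\le s\le r$.*

*Proof.* (i) Let $\sigma$ be $s$-good and put $p=r-s$. Let $\sigma_E$ consist of the cells of $\sigma$ in $E$ at which no $(p+1)$-chain of $\sigma$ ends. Let $\sigma_F$ consist of those in $F$ at which no $(p+1)$-chain of $\sigma$ starts. Let $\sigma_0$ be the rest of $\sigma$. Neither $\sigma_E$ nor $\sigma_F$ contains a $(p+1)$-chain.

Suppose that $\sigma_0$ contains an $(s+1)$-chain. If it starts in $E$, extend it backwards by $p$ cells of $\sigma$. If it ends in $F$, extend it forwards by $p$ cells of $\sigma$. Every outcome is forbidden:

- With no extension, we have an $(s+1)$-chain in $C$.
- With one extension, we have an $(r+1)$-chain in $E\cup C$ or in $C\cup F$.
- With both extensions, we have a $(2r-s+1)$-chain.

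So $\sigma_0$ has no $(s+1)$-chain. A finite poset with no $(h+1)$-chain splits into $h$ antichains, by repeatedly removing its minimal elements (Mirsky [7]). Apply this to $\sigma_E$, $\sigma_F$ and $\sigma_0$.

(ii) Let $\sigma$ be good, and let $c_1<\dots<c_s$ be a longest chain of $\sigma$ in $C$. Then $0\le s\le r$. Put $p=r-s$. We must exclude a chain in $\sigma$ of length

$$2r-s+1=p+(s+1)+p.$$

Suppose there is one, and let $w_0<\dots<w_s$ be its middle cells. An $(r+1)$-chain starts at $w_0$, so $w_0$ lies in $E$. Likewise $w_s$ lies in $F$. In particular $s\geq1$.

Take the largest $i\in[s]$ such that $w_{i-1}$ is strictly left of $c_i$. It exists because $i=1$ qualifies. Then $c_i$ is strictly left of $w_i$. For $i=s$ this holds because $w_s$ lies in $F$. For $i<s$ it holds because

$$\operatorname{col}(c_i)<\operatorname{col}(c_{i+1})\le\operatorname{col}(w_i).$$

Since $\operatorname{row}(w_{i-1})<\operatorname{row}(w_i)$, it follows that $w_{i-1}<c_i$ or $c_i<w_i$.

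In the first case, follow the long chain up to $w_{i-1}$ and continue with $c_i,\dots,c_s$. This is a chain of $(p+i)+(s-i+1)=r+1$ cells in $E\cup C$. In the second case, follow $c_1,\dots,c_i$ and continue along the long chain from $w_i$. This is a chain of $i+(s-i+1+p)=r+1$ cells in $C\cup F$. Both contradict goodness. ∎

**Proposition 3.** *Each $J_s$ is prime, and $J=J_0\cap\dots\cap J_r$. In particular, $J$ is radical and $I_{r+1}(V)=J_r$ is prime.*

*Proof.* Let $\Phi_s$ be the map of Lemma 1 in which the sets $T_q$ are $r-s$ copies of $E$, $r-s$ copies of $F$, and $s$ copies of $[n]$.

The matrix $\Phi_s(V)$ is a sum of $2r-s$ matrices of rank at most one. At most $r$ of them are nonzero on $E\cup C$, at most $r$ on $C\cup F$, and at most $s$ on $C$. Hence $J_s\subseteq\ker\Phi_s$.

If this inclusion is strict, choose $f\in\ker\Phi_s\setminus J_s$ with the smallest possible leading monomial $m$. No generating minor of $J_s$ has leading monomial dividing $m$, since otherwise we could subtract a multiple of that minor and lower $m$. So the support of $m$ is $s$-good. Lemmas 2(i) and 1 give $\Phi_s(f)\ne0$, a contradiction. Thus $J_s=\ker\Phi_s$, which is prime.

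Similarly, if $J\ne\bigcap_sJ_s$, choose $f\in(\bigcap_s J_s)\setminus J$ with the smallest possible leading monomial. The support of that monomial is good, hence $s$-good for some $s$ by Lemma 2(ii). Then $\Phi_s(f)\neq0$ as before, contradicting $f\in J_s$. ∎

## 3. Merging the two rows

Let $k=2$ and $n=\ell$. Grade $R$ by $\mathbb N^\ell\times\mathbb N^\ell$, recording the degree in each column $a_j$ and in each column $b_j$. Grade $K[V]$ by $\mathbb N^\ell$ in the same way. All minors are homogeneous. Define

$$\mu:R\to K[V],\qquad a_j\mapsto v_j,\quad b_j\mapsto v_j.$$

**Lemma 4.** *Let $f\in R$ be homogeneous. Let $G$ be a set of minors of $(a,b)$ that use only columns in which $f$ has positive degree. If $\mu(f)\in\langle\mu(G)\rangle$, then $f\in Q+\langle G\rangle$.*

*Proof.* Let $f$ have degree $(\alpha,\beta)$. Write $\mu(f)$ as a linear combination of nonzero products $m\,\mu(g)$ of degree $\alpha+\beta$, where $m$ is a monomial and $g\in G$.

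A minor has degree one in each column it uses, so $(\alpha',\beta')=(\alpha,\beta)-\deg g$ is nonnegative. The monomial $m$ has degree $\alpha'+\beta'$. Lift it to a monomial $\tilde m\in R$ by labelling $\alpha'_j$ of its factors from column $j$ with the letter $a$, and the other $\beta'_j$ with the letter $b$. Then $\tilde m g$ has degree $(\alpha,\beta)$ and maps to $m\,\mu(g)$. Subtracting the corresponding combination of these lifts from $f$, we may assume that $\mu(f)=0$.

Now $f$ is a linear combination of differences of monomials that have degree $(\alpha,\beta)$ and the same image under $\mu$. Two such monomials are labellings of the same factors, with equally many letters $a$ in each column. They are therefore connected by swaps

$$a_{ij}b_{i'j}\longleftrightarrow a_{i'j}b_{ij},$$

so they are congruent modulo $Q$. Hence $f\in Q$. ∎

**Proposition 5.** *For all $d,\ell,r\ge1$, the ideal $I=Q+I_{r+1}(a)+I_{r+1}(b)$ is radical, and the ideal $Q+I_{r+1}(a,b)$ is prime.*

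*Proof.* For homogeneous $f$ of degree $(\alpha,\beta)$, write $A=\{j:\alpha_j>0\}$ and $B=\{j:\beta_j>0\}$.

The radical of a multigraded ideal is multigraded, so for the first claim it suffices to consider a homogeneous $f\in\sqrt I$. Set all columns other than $a_A$ and $b_B$ to zero, and then apply $\mu$. This ring map sends $f$ to $\mu(f)$ and sends $I$ into

$$J=I_{r+1}(v_A)+I_{r+1}(v_B).$$

So $\mu(f)\in\sqrt J$. Reorder the columns in $A\cup B$ into the blocks $A\setminus B$, $A\cap B$, $B\setminus A$. The other columns only add free variables, so $J$ is radical by Proposition 3. Thus $\mu(f)\in J$. Lemma 4, applied to the $(r+1)$-minors of $a_A$ and those of $b_B$, gives $f\in I$.

For the second claim, take new variables $\xi_j,\eta_j$ and define

$$\psi:R\to\bigl(K[V]/I_{r+1}(V)\bigr)[\xi,\eta],\qquad a_j\mapsto\xi_jv_j,\quad b_j\mapsto\eta_jv_j.$$

The target is a domain by Proposition 3, and $\ker\psi$ contains $Q+I_{r+1}(a,b)$. For $f$ of degree $(\alpha,\beta)$ we have $\psi(f)=\xi^\alpha\eta^\beta\mu(f)$, so $\ker\psi$ is multigraded.

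A homogeneous $f\in\ker\psi$ satisfies $\mu(f)\in I_{r+1}(V)$. Setting the unused columns to zero gives $\mu(f)\in I_{r+1}(v_{A\cup B})$. Lemma 4, applied to the $(r+1)$-minors of $(a_A,b_B)$, gives $f\in Q+I_{r+1}(a,b)$. So this ideal equals $\ker\psi$ and is prime. ∎

## 4. Proof of the theorem

**Part (a).** The sets $Z_L$ are disjoint and cover $K^{d\times k\ell}$. A set of columns of $M$ has rank at most one exactly when it meets at most one point of $L(M)$. It has rank at most two exactly when it meets at most two points or all the points it meets lie on one line. Hence $M\in V(I_\Delta)$ if and only if $L(M)$ is compatible.

**Part (b).** Take $r=2$. By Proposition 5, $I_\Delta$ is radical and $I_0$ is prime.

Next set $b_E=a_F=0$, and arrange the remaining columns in three blocks:

$$a_E\ \mid\ a_C,b_C\ \mid\ b_F.$$

If $C\ne\emptyset$, then $P(E,C,F)$ becomes the ideal $J_1$ of Section 2. If $C=\emptyset$, it becomes $J_0$. Here the 5-minors in $J_0$ are redundant by Laplace expansion, since any five columns include three from one block. So every $P(E,C,F)$ is prime by Proposition 3.

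All the listed ideals contain the generators of $I_\Delta$. It remains to prove two claims.

*Claim 1: every prime $\mathfrak p\supseteq I_\Delta$ contains a listed ideal.*

Regard the columns as vectors over the fraction field of $R/\mathfrak p$. Let $U$ be the span of the $a_j$, and $W$ the span of the $b_j$. Both have dimension at most two, and each pair $a_j,b_j$ is dependent. If $\dim(U+W)\le2$, then $I_0\subseteq\mathfrak p$.

Otherwise $\dim(U\cap W)\le1$, and the sets

$$E=\{j:a_j\notin W\},\qquad F=\{j:b_j\notin U\}$$

are nonempty. Dependence of the pairs gives $b_E=0$ and $a_F=0$, so $E$ and $F$ are disjoint. For $j$ in $C=[\ell]\setminus(E\cup F)$, both $a_j$ and $b_j$ lie in $U\cap W$. If $\dim(U+W)=3$ and $C\ne\emptyset$, then $(E,C,F)$ is admissible and $P(E,C,F)\subseteq\mathfrak p$.

If $\dim(U+W)=4$, then $a_C=b_C=0$, and we move $C$ into $E$. So in all remaining cases $[\ell]=E\sqcup F$ with both parts nonempty and $b_E=a_F=0$. If both parts have at least two elements, then $P(E,\emptyset,F)\subseteq\mathfrak p$.

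Otherwise, by symmetry, $|E|=1$ and $|F|=\ell-1\ge2$. Pick $j\in F$. The partition $(E,\{j\},F\setminus\{j\})$ is admissible. Its ideal lies in $\mathfrak p$, because $a_j=0$, $a_E$ is a single column, and $\dim W\le2$.

*Claim 2: no listed ideal contains another.*

For each listed ideal, we give a matrix at which it vanishes and no other listed ideal does. Let $e_1,e_2,e_3\in K^d$ be independent.

For $I_0$, take every column equal to $e_1$. Each of the other ideals requires a zero column.

For an admissible $(E,C,F)$, take $b_E=a_F=0$ and

$$a_j\in\{e_2,\,e_1+e_2\}\ \ (j\in E),\qquad a_j=b_j=e_1\ \ (j\in C),\qquad b_j\in\{e_3,\,e_1+e_3\}\ \ (j\in F).$$

Use both values on $E$ if $|E|\ge2$, and both values on $F$ if $|F|\geq2$. By admissibility, $a_{E\cup C}$ spans $\langle e_1,e_2\rangle$ and $b_{C\cup F}$ spans $\langle e_1,e_3\rangle$. So $P(E,C,F)$ vanishes at this matrix and $I_0$ does not.

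Suppose that $P(E',C',F')$ vanishes there too. The positions of the zero columns force $E'\subseteq E$ and $F'\subseteq F$. If some $j$ lies in $E\setminus E'$, then $j\in C'$. The list $(a_{C'},b_{C'},b_{F'})$ then includes $a_j$ and all of $b_{C\cup F}$, so it has rank three, a contradiction. Hence $E'=E$, and symmetrically $F'=F$.

The two claims show that the listed ideals are exactly the minimal primes of $I_\Delta$, without repetition. Since $I_\Delta$ is radical, it is their intersection. ∎

## 5. Comparison with the notation of [3]

**Components.** In [3] the components are indexed by their sets $S$ of zero columns, and $S=\emptyset$ gives $I_0$. A nonempty $S$ is called *minimal* there if three conditions hold. One says that $S$ contains no pair $\{a_j,b_j\}$, so that $S$ consists of the columns $b_E,a_F$ for a unique partition $(E,C,F)$. The other two say exactly that this partition is admissible.

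The ideal $I_S$ of [3] is then $P(E,C,F)$. The generating sets differ only when $|C|=1$ and $E$ or $F$ is a singleton. In that case our additional minors are redundant by Laplace expansion.

There are $3^\ell-2^{\ell+1}+1$ partitions with $E$ and $F$ nonempty, and $2\ell$ of them are not admissible. Including $I_0$, the number of minimal primes is therefore

$$3^\ell-2^{\ell+1}-2\ell+2.$$

This gives $7$ for $\ell=3$ and $171$ for $\ell=5$, matching the computations in [4] and [3].

**Configuration spaces.** For $d=3$, our $Z_L$ is the space $Z_L^o$ of [3]. For $d\ge4$, the definition in [3], read literally, also requires any four points with no three collinear to be independent. That requirement must be dropped for part (a) to hold. The matrix of Claim 2 with $|E|=|F|=2$ and $|C|=1$ lies in $V(I_\Delta)$ and has four coplanar points with no three collinear.

The proof in [3] uses that every matrix lies in the configuration space of its own arrangement, which is the convention adopted here. When $K$ is algebraically closed, the Nullstellensatz turns part (a) into the form given in [3, §2.1]:

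$$\sqrt{I_\Delta}=\bigcap_{L\text{ compatible}} I(Z_L).$$
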